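\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{Vol}

\title[Guillarmou's Normal Operator without Wavefront Sets]{Guillarmou's Normal Operator\\ without Wavefront Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz-Thon and Richardson proved that the normal operator of a transitive Anosov thermostat flow is an elliptic pseudodifferential operator of order $-1$, provided there are no conjugate points and the weak stable and unstable bundles are transverse to the vertical. We give a short proof that replaces the wavefront set analysis of the resolvent by the inverse function theorem and Hadamard's three circles theorem. The proof does not need transitivity, and it also yields their theorem on the magnetic normal operator.
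\end{abstract}

\maketitle

\section{Introduction}

Given an Anosov flow $\varphi_t$ on the unit tangent bundle $\pi_0\colon SM\to M$ of a closed Riemannian manifold of dimension $n\geq 2$, the family of operators
\begin{equation}\label{eq:Pi}
 \Pi(z)=\int_{\R}e^{-z|t|}\varphi_t^*\,dt,\qquad \real z>0,
\end{equation}
continues meromorphically to the complex plane. The constant term $\Pi$ of its Laurent series at $z=0$ is Guillarmou's operator, and $\Pi_0=\pi_{0*}(\Pi+1\otimes 1)\pi_0^*$ is the \emph{normal operator}. For geodesic flows, Guillarmou \cite{Gui17} proved that $\Pi_0$ is an elliptic pseudodifferential operator of order $-1$. The tensor version of this fact underlies the local rigidity of the marked length spectrum \cite{GL19}. Mu\~noz-Thon and Richardson \cite{MR25} extended Guillarmou's theorem to thermostat and magnetic flows, and their results have since been applied to magnetic rigidity \cite{BMR26}.

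In this paper we give a simpler proof of their main result, \cite[Theorem 1.1]{MR25}, and remove its transitivity assumption. The hypotheses are spelled out in Section~\ref{sec:hyp}.

\begin{thm}\label{thm:main}
Let $\varphi_t$ be an Anosov thermostat flow without conjugate points whose weak stable and weak unstable bundles are transverse to the vertical. Then $\Pi_0$ is a classical pseudodifferential operator of order $-1$ with principal symbol $2\pi\vol(\mathbb{S}^{n-2})|\xi|_g^{-1}$. In particular, it is elliptic.
\end{thm}

The two geometric hypotheses hold for all Anosov magnetic flows \cite{PP94} and all Anosov thermostats on surfaces \cite{DP07,ECMR25}, so \cite[Corollary 1.2]{MR25} follows as well. Smooth weights do not affect the argument, and in Section~\ref{sec:thermo} we prove the following more general statement.

\begin{thm}\label{thm:weights}
Under the hypotheses of Theorem~\ref{thm:main}, let $a,b\in C^\infty(SM)$. Then $\pi_{0*}\,a\,\Pi\,b\,\pi_0^*\in\Psi^{-1}_{\mathrm{cl}}(M)$, with principal symbol
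\begin{equation}\label{eq:symbol}
 \frac{2\pi}{|\xi|_g}\int_{S_xM\cap\ker\xi}a(x,w)\,b(x,w)\,dw .
\end{equation}
\end{thm}

Here $dw$ is the measure of the unit $(n-2)$-sphere, which is counting measure if $n=2$. In Section~\ref{sec:magnetic} we take polynomial weights and recover \cite[Theorem 1.3]{MR25} on the magnetic normal operator.

As in \cite{Gui17,MR25}, we separate short and long times in \eqref{eq:Pi}. The difficulty is to show that the long times contribute a smoothing operator at $z=0$, where the integral diverges. Those papers deduce this from the theorem of Dyatlov and Zworski on the wavefront set of the continued resolvent \cite[Proposition 3.3]{DZ16}, which rests on semiclassical radial estimates and propagation of singularities. The proof in \cite{MR25} also uses the structure of the pole at $0$ \cite{CP25}, the calculus of wavefront sets, and \cite[Lemma B.1]{DPSU07} for the short times.

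We use none of these. Our observation is that \emph{it suffices to prove smoothness for large $\real z$}, because the three circles theorem then carries it to $z=0$. For large $\real z$ the integral converges and we can integrate by parts in it. The half-plane must not depend on the number of derivatives taken. This is ensured by an elementary estimate: a long orbit depends on its two endpoints in $M$ with derivatives that grow only polynomially in its length. Beyond textbook analysis, the one result we quote in Section~\ref{sec:thermo} is the existence of the meromorphic continuation, which is needed to define $\Pi$ and which says nothing about smoothness.

The individual tools have precedents. Lemma~\ref{lem:orbits} is a version of the inclination lemma, proved by regarding an orbit as a solution of an equation on a space of sequences, as in Irwin's proof of the stable manifold theorem \cite{Irw70}. Lemma~\ref{lem:smoothing} is an instance of a known principle on the extension of analytic functions with values in Fr\'echet spaces with Vogt's property (DN), see for example \cite{DS98}. We do not know of an earlier use of it for resolvents of flows. Lemma~\ref{lem:short} is standard. Our proof of it takes the factorization of the phase from \cite{DPSU07} and, like \cite{GL21,Vas20}, treats the symbol as an oscillatory integral. Finally, sums over the orbits joining two points were continued meromorphically by Dang and Rivi\`ere \cite{DR20}, under the same transversality condition, by means of wavefront sets.

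\section{Preliminaries}

\subsection{Thermostat and Anosov flows}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq2$. We write $\V=\ker d\pi_0$ for the vertical bundle, $d\Sigma$ for the Liouville measure and $dS_x$ for the measure on $S_xM$. Thus $\pi_{0*}u(x)=\int_{S_xM}u\,dS_x$, and $(1\otimes1)u$ is the constant $\int_{SM}u\,d\Sigma$.

A \emph{thermostat flow} is the flow $\varphi_t(x,v)=(\gamma_{x,v}(t),\dot\gamma_{x,v}(t))$ on $SM$ of an equation $D_t\dot\gamma=Y(\gamma,\dot\gamma)$, where $Y$ is smooth and $Y(x,v)\perp v$. It is \emph{magnetic} if $g(Y(x,v),\cdot)=\Omega(v,\cdot)$ for a closed $2$-form $\Omega$. Its generator $F$ satisfies $d\pi_0F(x,v)=v$. The flow is \emph{Anosov} if there are a continuous invariant splitting $TSM=\R F\oplus E_s\oplus E_u$ and constants $C,\lambda>0$ with
\[
 \|d\varphi_t|_{E_s}\|+\|d\varphi_{-t}|_{E_u}\|\leq Ce^{-\lambda t},\qquad t\geq0 .
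\]
We denote by $w^s$ and $w^u$ the components of $w\in TSM$ in $E_s$ and $E_u$.

\subsection{Conjugate points and transversality}\label{sec:hyp}

The hypotheses of Theorem~\ref{thm:main} are
\begin{align}
 d\varphi_t(\V)\cap(\R F\oplus\V)&=\{0\}\quad\text{for all }t\neq0,\tag{H1}\label{H1}\\
 (\R F\oplus E_s)\cap\V&=(\R F\oplus E_u)\cap\V=\{0\}.\tag{H2}\label{H2}
\end{align}
Condition \eqref{H1} says that $(t,v)\mapsto\gamma_{x,v}(t)$ is a local diffeomorphism for $t\neq0$. Equivalently, the \emph{endpoint map}
\[
 \Theta\colon \mathcal{O}=(\R\setminus\{0\})\times SM\to M\times M,\qquad \Theta(t,p)=(\pi_0(p),\pi_0(\varphi_tp)),
\]
is a local diffeomorphism. Condition \eqref{H2} says that the continuous bundle maps $w\mapsto(d\pi_0w,w^u)$ and $w\mapsto(d\pi_0w,w^s)$ are injective. By compactness,
\begin{equation}\label{eq:transv}
 |w|\leq C(|d\pi_0w|+|w^u|),\qquad |w|\leq C(|d\pi_0w|+|w^s|),\qquad w\in TSM .
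\end{equation}

\begin{rmk}
Both conditions are first introduced in \cite[Section 2.5]{MR25} without the summand $\R F$, as is customary for geodesic flows. The conditions used in the proof there, in \cite[Lemma 3.5]{MR25}, are \eqref{H2} and the dual form of \eqref{H1}. We read the hypotheses of the theorem in that sense.
\end{rmk}

\subsection{Meromorphic continuation}

The resolvents of the flow are the operators $R_\pm(z)=-\int_0^\infty e^{-zt}\varphi_{\mp t}^*\,dt$, so that $\Pi(z)=-(R_+(z)+R_-(z))$. We need only the following weak form of the theorem of Faure and Sj\"ostrand, stated in ordinary Sobolev spaces. It holds for every smooth Anosov flow on a closed manifold.

\begin{thm}[{\cite{FS11}, see also \cite[Section 2.1]{Gui17}}]\label{thm:FS}
For each $c>0$ there is $s>0$ such that $R_\pm(z)$ extend from $\real z\gg1$ to $\{\real z>-c\}$ as meromorphic families of bounded operators $H^s(SM)\to H^{-s}(SM)$.
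\end{thm}

Guillarmou's operator $\Pi=-(R_+^{\mathrm{hol}}(0)+R_-^{\mathrm{hol}}(0))$ is the constant term of $\Pi(z)$ at $0$. The order of the pole will play no role.

\section{The Normal Operator of a Thermostat Flow}\label{sec:thermo}

Fix $a,b\in C^\infty(SM)$, and let $\chi\in C_c^\infty((-\eps,\eps))$ be equal to $1$ near $0$, where $\eps>0$ will be chosen in Lemma~\ref{lem:short}. We decompose
\begin{equation}\label{eq:split}
 \pi_{0*}a\,\Pi(z)\,b\,\pi_0^*=A(z)+B(z),\qquad A(z)=\int_\R\chi(t)e^{-z|t|}\,\pi_{0*}a\,\varphi_t^*\,b\,\pi_0^*\,dt .
\end{equation}
The family $A(z)$ is entire on $L^2(M)$. By Theorem~\ref{thm:FS}, there is $s>0$ such that $B(z)\colon H^s(M)\to H^{-s}(M)$ is meromorphic on $\{\real z>-3\}$. For $\real z>0$ and real $f,h\in C^\infty(M)$,
\begin{equation}\label{eq:B}
 \langle B(z)f,h\rangle=\int_{\mathcal O}(1-\chi(t))e^{-z|t|}a(p)b(\varphi_tp)\,(h\otimes f)(\Theta(t,p))\,dt\,d\Sigma(p).
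\end{equation}

Derivatives are taken in fixed finite atlases of $M$ and $SM$, chosen so that each chart extends to a neighborhood of the closure of its domain. We begin with the only step that uses \eqref{H2}.

\begin{lemma}\label{lem:orbits}
There are constants $T$ and $C_k$ with the following property. Let $|\bar t|\geq T$ and $\bar p\in SM$, and regard $(t,p)$ as a function of $(x,y)\in M\times M$ by inverting $\Theta$ near $(\bar t,\bar p)$. Then the derivatives of order $k\geq1$ of $t$, $p$ and $\varphi_t(p)$ at $\Theta(\bar t,\bar p)$ are bounded by $C_k|\bar t|^{2k-1}$.
\end{lemma}

\begin{proof}
Reversing time preserves \eqref{H2}, so we may assume $\bar t\geq1$. Put $N=\lfloor\bar t\rfloor$, $\tau=\bar t/N\in[1,2)$ and $\bar p_j=\varphi_{j\tau}(\bar p)$. Using a chart around each $\bar p_j$ and around $\pi_0(\bar p_0)$ and $\pi_0(\bar p_N)$, define near $(\bar t,\bar p_0,\dots,\bar p_N)$
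\[
 G(t,p_0,\dots,p_N)=\Big(\pi_0(p_0),\ \big(p_j-\varphi_{t/N}(p_{j-1})\big)_{j=1}^N,\ \pi_0(p_N)\Big).
\]
The source and target have the same dimension, and we give both the maximum norm. Each component of $G$ involves the flow only for a bounded time. Hence $\|D^kG\|\leq C_k$ at the base point for $k\geq1$. Here and below, constants are independent of $\bar t$ and $\bar p$.

We claim that $\|(DG)^{-1}\|\leq CN$ at the base point if $N$ is large. Suppose that $\|DG(\sigma,w_0,\dots,w_N)\|\leq1$, so that
\[
 |d\pi_0w_0|+|d\pi_0w_N|\leq C,\qquad w_j=d\varphi_\tau w_{j-1}+\tfrac{\sigma}{N}F+O(1).
\]
Write $w_j=\alpha_jF+w_j^s+w_j^u$. We iterate the recursion forwards for $\alpha_j$ and $w_j^s$, and backwards for $w_j^u$. The stable and unstable errors sum as geometric series, and we get
\begin{equation}\label{eq:iterate}
\begin{gathered}
 |w_j^s|\leq C(1+e^{-\lambda j}|w_0|),\qquad |w_j^u|\leq C(1+e^{-\lambda(N-j)}|w_N|),\\
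 \alpha_j=\alpha_0+\tfrac jN\sigma+O(N).
\end{gathered}
\end{equation}
Together with \eqref{eq:transv}, this gives
\[
 |w_0|+|w_N|\leq C(1+|w_0^u|+|w_N^s|)\leq C+Ce^{-\lambda N}(|w_0|+|w_N|).
\]
For large $N$ it follows that $|w_0|+|w_N|\leq C$. Now \eqref{eq:iterate} with $j=N$ gives $|\sigma|\leq CN$, and then $|w_j|\leq CN$ for all $j$. This proves the claim.

Let $H$ be the local inverse of $G$. Differentiating $G\circ H=\mathrm{id}$ a total of $k\geq2$ times expresses $DG\cdot D^kH$ as a universal linear combination of terms
\[
 D^jG(D^{k_1}H,\dots,D^{k_j}H),\qquad j\geq2,\quad k_i\geq 1,\quad k_1+\dots+k_j=k .
\]
By the claim and induction, $\|D^kH\|\leq C_kN^{2k-1}$ at the image of the base point. The lemma follows, because $H(x,0,\dots,0,y)=(t,p,\varphi_{t/N}p,\dots,\varphi_tp)$ with $(t,p)=\Theta^{-1}(x,y)$.
\end{proof}

Let $(e_i)$ be a real orthonormal basis of $L^2(M)$ with $(1+\Delta_g)e_i=\mu_ie_i$, where $\Delta_g\geq0$, and put $\mu_{ij}=\mu_i+\mu_j$. Then $e_j\otimes e_i$ is an eigenfunction of $P=2+\Delta_x+\Delta_y$ on $M\times M$ with eigenvalue $\mu_{ij}$. An operator has a smooth kernel exactly when its matrix coefficients in the basis $(e_i)$ are $O(\mu_{ij}^{-k})$ for every $k$. We first check this for $B(z)$ far to the right.

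\begin{lemma}\label{lem:right}
There is $z_0>1$ such that, for every $k$,
\[
 |\langle B(z)e_i,e_j\rangle|\leq C_k\,\mu_{ij}^{-k}\qquad\text{for all $i,j$ and all }|z-z_0|\leq1 .
\]
\end{lemma}

\begin{proof}
Since $\Theta$ is a local diffeomorphism, $P$ lifts to a differential operator $\widetilde P$ on $\mathcal O$. It is symmetric for the pulled-back measure $J^{-1}dt\,d\Sigma$, where $J=|\det d\Theta|^{-1}$. The norm of $d\varphi_t$ grows at most exponentially, so $J^{-1}\leq Ce^{\Lambda|t|}$ for some $\Lambda>0$. Set $z_0=\Lambda+2$.

The function $\psi=(e_j\otimes e_i)\circ\Theta$ satisfies $\widetilde P\psi=\mu_{ij}\psi$, and $|\psi|\leq C\mu_{ij}^n$ by Sobolev embedding. Choose $\beta\in C_c^\infty((-1,1))$ with $\sum_{l\in\Z}\beta(t-l)=1$, and set
\[
 u_l=\beta(t-l)(1-\chi(t))e^{-z|t|}a(p)b(\varphi_tp)\,J\in C_c^\infty(\mathcal O).
\]
Integrating by parts in \eqref{eq:B} gives
\begin{equation}\label{eq:ibp}
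 \mu_{ij}^k\langle B(z)e_i,e_j\rangle=\sum_{l\in\Z}\int_{\mathcal O}(\widetilde P^ku_l)\,\psi\,J^{-1}\,dt\,d\Sigma .
\end{equation}
In the local coordinates $(x,y)=\Theta(t,p)$, the function $J$ is $\pm\det\partial(t,p)/\partial(x,y)$ times a ratio of fixed smooth densities. By Lemma~\ref{lem:orbits} for large $|l|$, and by compactness for the remaining $l$, there are $C_k$ and $N_k$ such that
\[
 |\widetilde P^ku_l|\leq C_k(1+|l|)^{N_k}e^{-(\Lambda+1)|l|}\qquad\text{for }|z-z_0|\leq1 .
\]
The right side of \eqref{eq:ibp} is therefore at most $C_k\mu_{ij}^n\sum_l(1+|l|)^{N_k}e^{-|l|}$. The series converges, and $k$ is arbitrary.
\end{proof}

We now pass from $z_0$ to $0$.

\begin{lemma}\label{lem:smoothing}
The constant term $B_0$ of the Laurent series of $B(z)$ at $0$ is a smoothing operator.
\end{lemma}

\begin{proof}
Choose a nonzero polynomial $Q$ such that $QB$ has no poles in the disc $|z-z_0|\leq z_0+2$. The holomorphic functions $c_{ij}(z)=Q(z)\langle B(z)e_i,e_j\rangle$ satisfy
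\[
 |c_{ij}|\leq C\mu_{ij}^{s}\ \text{ on }|z-z_0|\leq z_0+2,\qquad |c_{ij}|\leq C_k\mu_{ij}^{-k}\ \text{ on }|z-z_0|\leq1 .
\]
The first bound holds because $QB\colon H^s\to H^{-s}$ is uniformly bounded on the disc, and the second is Lemma~\ref{lem:right}. By Hadamard's three circles theorem there is $\vartheta\in(0,1)$, depending only on $z_0$, such that
\[
 |c_{ij}|\leq C_k\,\mu_{ij}^{(1-\vartheta)s-\vartheta k}\quad\text{on }|z-z_0|\leq z_0+1 .
\]
As $k$ is arbitrary, the $c_{ij}$ decay faster than any power of $\mu_{ij}$, uniformly on $|z|\leq1$. For small $\delta>0$, the same is then true of
\[
 \langle B_0e_i,e_j\rangle=\frac1{2\pi\sqrt{-1}}\oint_{|z|=\delta}\frac{c_{ij}(z)}{zQ(z)}\,dz .\qedhere
\]
\end{proof}

It remains to treat the short times.

\begin{lemma}\label{lem:short}
If $\eps$ is small enough, then $A(0)\in\Psi^{-1}_{\mathrm{cl}}(M)$, with principal symbol \eqref{eq:symbol}.
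\end{lemma}

\begin{proof}
By a finite partition of unity, it suffices to consider $\theta A(0)$, where $\theta$ is compactly supported in a chart. For small $\eps$, the curves $\gamma_{x,v}(t)$ with $x\in\supp\theta$ and $|t|\leq\eps$ stay in a compact part of the chart. There $\gamma_{x,v}(t)-x=t\,m(t,x,v)$, with $m$ smooth and $m(0,x,v)=v$. Write $\xi=\rho\omega$ with $\rho>0$ and $|\omega|_g=1$, and put $u=\omega\cdot m(t,x,v)$. By Fourier inversion, $\theta A(0)$ is the left quantization of the smooth function
\[
 q(x,\xi)=\theta(x)\int_\R\int_{S_xM}e^{i\rho tu}\chi(t)a(x,v)b(\varphi_t(x,v))\,dS_x(v)\,dt .
\]
With a smooth cutoff in $\omega(v)$, split the integrand into a part supported in $|\omega(v)|\geq\frac14$ and a part supported in $|\omega(v)|\leq\frac12$.

On the first part, $\partial_t(tu)=\omega(v)+O(\eps)$ does not vanish. Integration by parts in $t$ shows that this part contributes a symbol of order $-\infty$.

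On the second part, let $w\in S_xM\cap\ker\omega$ be the normalized orthogonal projection of $v$. At $t=0$ we have $v=u\,\omega^\sharp+\sqrt{1-u^2}\,w$. Thus $(u,w)$ are coordinates on this band of $S_xM$ at $t=0$, and hence for $|t|\leq\eps$. Moreover, $dS_x=du\,dw$ at $t=u=0$. After integrating in $w$, this part becomes
\[
 \iint e^{i\rho tu}c(t,u;x,\omega)\,dt\,du=\frac1\rho\int_\R\hat c(-\eta,\eta/\rho;x,\omega)\,d\eta .
\]
Here $c$ is smooth and compactly supported, $\hat c$ is its Fourier transform in $t$, and $c(0,0;x,\omega)=\theta(x)\int_{S_xM\cap\ker\omega}ab\,dw$. Since $\hat c$ is Schwartz in its first variable, the last integral is a smooth function of $(1/\rho,x,\omega)$ up to $1/\rho=0$, where it equals $2\pi c(0,0;x,\omega)$. So $q$ is a classical symbol of order $-1$, and its leading term is $\theta$ times \eqref{eq:symbol}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:weights}]
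Taking constant terms at $z=0$ in \eqref{eq:split} gives
\[
 \pi_{0*}a\,\Pi\,b\,\pi_0^*=A(0)+B_0 .
\]
Theorem~\ref{thm:weights} now follows from Lemmas~\ref{lem:smoothing} and~\ref{lem:short}. Theorem~\ref{thm:main} is the case $a=b=1$, since $\pi_{0*}(1\otimes1)\pi_0^*$ has a constant kernel.
\end{proof}

\section{The Magnetic Normal Operator}\label{sec:magnetic}

For a symmetric $k$-tensor $h$, let $\pi_k^*h(x,v)=h_x(v,\dots,v)$, and let $\pi_{k*}$ be the adjoint of $\pi_k^*$. For $m\geq1$, the magnetic normal operator of \cite{MR25} is the $2\times2$ matrix
\[
 N_m=\big(\pi_{k*}(\Pi+1\otimes1)\pi_l^*\big)_{k,l\in\{m,m-1\}} .
\]
Let $P_\xi$ denote the orthogonal projection onto the symmetric tensors whose contraction with $\xi^\sharp$ vanishes, and set
\[
 C_{n,k}=\int_0^\pi\sin^{n-2+2k}\phi\,d\phi=\sqrt\pi\,\frac{\Gamma(\frac{n-1}2+k)}{\Gamma(\frac n2+k)} .
\]

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main}, and in particular for every Anosov magnetic flow, $N_m$ is a classical pseudodifferential operator of order $-1$. Its principal symbol is block diagonal, with blocks
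\[
 \frac{2\pi}{C_{n,k}|\xi|_g}\,P_\xi\,\pi_{k*}\pi_k^*\,P_\xi,\qquad k=m,\ m-1 .
\]
\end{cor}

\begin{proof}
The terms containing $1\otimes1$ are smoothing. Let $h$ and $h'$ be smooth real symmetric tensors of orders $k$ and $l$. For $f\in C^\infty(M)$, the pointwise inner product of $\pi_{k*}\Pi\pi_l^*(fh')$ with $h$ is $\pi_{0*}a\Pi b\pi_0^*f$, where $a=\pi_k^*h$ and $b=\pi_l^*h'$. Letting $h$ and $h'$ run over cut-off local frames, Theorem~\ref{thm:weights} shows that $\pi_{k*}\Pi\pi_l^*\in\Psi^{-1}_{\mathrm{cl}}$, with principal symbol $\sigma_{kl}$ given by
\[
 \langle\sigma_{kl}(x,\xi)h',h\rangle=\frac{2\pi}{|\xi|_g}\int_{S_xM\cap\ker\xi}\pi_k^*h\;\pi_l^*h'\,dw .
\]
If $k+l$ is odd, the integrand is odd and $\sigma_{kl}=0$. If $k=l$, use polar coordinates $v=\cos\phi\;\xi^\sharp/|\xi|_g+\sin\phi\;w$ on $S_xM$. Then $\pi_k^*(P_\xi h)(v)=\sin^k\phi\;\pi_k^*h(w)$ and $dS_x=\sin^{n-2}\phi\,d\phi\,dw$, so
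\[
 \langle\pi_{k*}\pi_k^*P_\xi h',P_\xi h\rangle=C_{n,k}\int_{S_xM\cap\ker\xi}\pi_k^*h\;\pi_k^*h'\,dw .\qedhere
\]
\end{proof}

\end{document}
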